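\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Cn}{C_{\mathrm{ns}}}
\newcommand{\Cs}{C_{\mathrm{s}}}
\newcommand{\Nn}{C_{\mathrm{ns}}^{+}}
\newcommand{\Ns}{C_{\mathrm{s}}^{+}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

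\title[Degrees of points with rational $j$-invariant]{An unconditional classification of the degrees of points with rational $j$-invariant on $X_0(n)$ and $X_1(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we determine the degrees of the non-CM points with rational $j$-invariant on $X_0(n)$ and $X_1(n)$. Terao obtained this classification under a conjecture of Zywina which contains Serre's uniformity conjecture, and we remove that hypothesis. The main step is to exclude quadratic and cubic entanglements between several primes of non-split Cartan type. For this we prove an integrality theorem, and an effective surjectivity bound with a small constant.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Mazur \cite{Mazur77,Mazur78} and Kenku \cite{Kenku} on torsion points and cyclic isogenies of elliptic curves over $\Q$ describe the points of degree one on the modular curves $X_1(n)$ and $X_0(n)$. Points of larger degree correspond to torsion points and isogenies over number fields, and are understood only in small degree.

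One may instead allow any degree and ask that the $j$-invariant be rational. The degrees are then orbit sizes for the Galois representation of an elliptic curve over $\Q$. Terao \cite{Terao} found the degrees which are attained by infinitely many such points. Terao also found all the degrees of non-CM points, but this part assumes a conjecture of Zywina \cite{Zywina22}, stated as \cite[Conjecture 5.5]{Terao}. That conjecture asserts that the mod $\ell$ representation of a non-CM curve is surjective for all $\ell>37$, and it predicts the rational points of many modular curves of high genus.

\subsection{Main results}

We prove Theorems 1.3 and 1.4 of \cite{Terao} without any hypothesis.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $i\in\{0,1\}$. Let $D_i(m)$ be as in Table \ref{tbl:D}, and empty for all other $m$. The set of degrees of the non-cuspidal, non-CM closed points $x\in X_i(n)$ with $j(x)\in\Q$ is
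\[
\bigcup_{m\mid n}\{d\cdot\deg(X_i(n)\to X_i(m)) : d\in D_i(m)\}.
\]
\end{theorem}

\begin{table}[ht]
\caption{The sets $D_0(m)$ and $D_1(m)$.}\label{tbl:D}
\small
\begin{tabular}{rll}
$m$ & $D_0(m)$ & $D_1(m)$\\ \toprule
1 & 1 & 1\\
2 & 1, 2 & 1, 2\\
3 & 1, 2, 3 & 1, 2, 3\\
4 & 1, 3 & 1, 3\\
5 & 1, 2, 4, 5 & 1, 2, 4, 5, 8, 10\\
6 & 1, 2 & 1, 2\\
7 & 1, 2, 3, 6, 7 & 1, 3, 6, 7, 9, 18, 21\\
8 & 1 & 1, 2\\
9 & 1, 2 & 1, 3, 6\\
10 & 1, 2, 5, 10 & 1, 2, 4, 5, 10, 20\\
11 & 1, 11 & 5, 55\\
12 & 1, 3, 9 & 1, 2, 3, 6, 9, 18\\
13 & 1, 6, 8, 13 & 2, 3, 6, 26, 36, 39, 48, 78\\
15 & 1, 2, 3, 5, 10, 15 & 2, 4, 6, 10, 12, 20, 30, 60\\
16 & 1 & 2\\
17 & 1, 17 & 4, 8, 68, 136\\
18 & 1, 2, 4 & 6, 12\\
21 & 1, 3, 7, 21 & 3, 6, 9, 18, 21, 42, 63, 126\\
25 & 1, 4 & 5, 10, 20, 40\\
28 & 3, 21 & 9, 18, 63, 126\\
37 & 1, 37 & 6, 18, 222, 666\\ \bottomrule
\end{tabular}
\end{table}

A non-cuspidal point of $X_i(n)$ over a number field comes from an elliptic curve with level structure over that field. The table therefore gives the following.

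\begin{corollary}
There is a non-CM elliptic curve with rational $j$-invariant over a number field of degree $d$, having a cyclic $n$-isogeny ($i=0$) or a point of order $n$ ($i=1$) over that field, if and only if $d$ is a multiple of an integer listed in Theorem \ref{thm:main}. In that case
\[
d\ge\tfrac1{38}\deg(X_0(n)\to X(1)),\quad\text{respectively}\quad d\ge\tfrac1{114}\deg(X_1(n)\to X(1)),
\]
and both bounds are attained whenever $37\mid n$.
\end{corollary}

\subsection{Primes of non-split Cartan type}

The normalizer of a non-split Cartan subgroup is transitive on the points of order $\ell$. A counterexample to Serre uniformity would thus not by itself produce a new degree. A new degree could arise, however, if the division fields at several such primes were entangled. We reduce this possibility to two infinite families of modular curves, and exclude both in Theorem \ref{thm:relations}.

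We first show that $j$ is an integer, and then bound $|j|$ from above by comparing Faltings heights of isogenous curves. The opposite bound is the following result.

\begin{theorem}\label{thm:surj}
Let $E/\Q$ be a non-CM elliptic curve with $j(E)=j(\tau)\in\Z$, where $\tau$ lies in the standard fundamental domain and $y=\im\tau\ge2$. Let $N$ be a product of $s\ge2$ distinct odd primes, modulo each of which the Galois image of $E$ lies in the normalizer of a non-split Cartan subgroup. Then
\[
N\le 11\cdot2^{s-3}\,(2\pi y+6\log N).
\]
\end{theorem}

\subsection{Connections to other work}

The sets $D_i(m)$, and the fact that all the listed degrees occur, are due to Terao. Bourdon \cite{Bourdon} has studied these degrees unconditionally in levels $p^aq^b$, in order to prove a finiteness theorem for isolated $j$-invariants. In small level we depend on the classification of $\ell$-adic images \cite{RZB,RSZB} and on the work of Mayle and Rouse \cite{MR}.

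For a single prime, the cubic case of Theorem \ref{thm:relations} is the theorem of Le Fourn--Lemos \cite{LFL} and Furio--Lombardo \cite{FL}. We follow their plan of combining integrality with two competing height bounds, and we take from \cite{FL} the use of canonical subgroups to find large divisors of $j$. The integrality argument is a form of Mazur's formal immersion method \cite{Mazur78}, with winding quotients as in \cite{Merel,DM}.

Theorem \ref{thm:surj} belongs to a line of work of Masser--W\"ustholz \cite{MW}, Gaudron--R\'emond \cite{GR}, Le Fourn \cite{LeFourn} and Furio \cite{Furio}. The auxiliary abelian surface comes from these papers, and the slope method from Bost \cite{Bost}. In terms of the Faltings height, the leading constant in Theorem \ref{thm:surj} is $16.5\cdot2^s$. The constant in \cite[Theorem 5.1]{Furio}, which does not need $j$ to be integral, is $1454\cdot2^s$. This gain lets us finish without a computer search.

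No new machine computation is used, although several cited results rest on one. Ranks of elliptic curves of conductor at most $325$ are taken from \cite{Cremona}. Terao also describes, conditionally, the multiset of degrees in each fiber of the $j$-map. We do not prove that finer statement.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the results that we cite. In Section \ref{sec:collapse} we replace the torsion at each prime by a small Galois set. Section \ref{sec:degrees} deduces Theorem \ref{thm:main} from Theorem \ref{thm:relations}. The latter is proved in Section \ref{sec:points}, together with Theorem \ref{thm:surj}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E/\Q$ is a non-CM elliptic curve with $j$-invariant $j$ and discriminant $\Delta$. When $E$ has a rational $2$-isogeny, $\Delta'$ is the discriminant of its target. We write $a\sim b$ if $a/b$ is a rational square, and $\chi_D$ for the quadratic character of discriminant $D$.

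Let $G\le\GL_2(\widehat\Z)$ be generated by $-I$ and the adelic Galois image of $E$. It depends only on $j$, up to conjugacy. Its images in $\GL_2(\Z/m\Z)$ and $\GL_2(\Z_p)$ are $G(m)$ and $G_p$.

\subsection{Subgroups of \texorpdfstring{$\GL_2$}{GL2}}

We identify subgroups of finite level with their preimages, and read inclusions up to conjugacy. The Borel, split Cartan and non-split Cartan subgroups are $B_0(m)$, $\Cs(m)$ and $\Cn(m)$, and a superscript $+$ denotes the normalizer of a Cartan subgroup. The maximal subgroup of $\GL_2(\F_5)$ with projective image $S_4$ is $S_4(5)$; it contains $\Ns(5)$. Writing $j=(h+27)(h+3)^3/h$ on $X_0(3)$, we let $B^*\le B_0(3)$ be the subgroup of level $9$ which corresponds to $\sqrt[3]{h}$.

Let $m$ be a power of $p$, and let $\kappa_p:\Nn(m)\to\{\pm1\}$ have kernel $\Cn(m)$. An element $g\in\Nn(m)$ multiplies the norm form of $\Cn(m)$ by $\kappa_p(g)\det g$. We put $\lambda_p=\leg{\kappa_p\det}{p}$ for odd $p$, and $\lambda_2=\kappa_2\chi_{-4}$. The group $\Cn(m)$ is simply transitive on the vectors of order $m$, and complex conjugation fixes such a vector. So if $G\le\Nn(m)$ and $m\ge3$, then $\kappa_p$ is an odd Galois character.

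\subsection{Degrees and densities}

Let $V_0(n)$ and $V_1(n)$ be the sets of cyclic subgroups and of points of order $n$ on $E$. The closed points of $X_i(n)$ above $j$ correspond to the $G$-orbits $\Omega\subseteq V_i(n)$. The degree of the point is $\deg(X_i(n)\to X(1))$ times the \emph{density} $|\Omega|/|V_i(n)|$; see \cite[Corollary 2.2]{Terao}.

Call a density \emph{admissible} if it equals $d/\deg(X_i(m)\to X(1))$ with $m\mid n$ and $d\in D_i(m)$. We will use the following admissible densities.
\begin{center}\small
\begin{tabular}{rll}
divisor of $n$ & for $i=0$ and $i=1$ & for $i=1$\\ \toprule
1 & 1 &\\
2 & 1/3, 2/3 &\\
3 & 1/4, 1/2, 3/4 &\\
4 & 1/6, 1/2 &\\
5 & 1/6, 1/3, 2/3, 5/6 & 1/12, 5/12\\
6 & 1/12, 1/6 &\\
7 & 1/8, 1/4, 3/8, 3/4, 7/8 & 1/24, 7/24\\
9 & 1/12, 1/6 & 1/36\\
10 & 1/18, 1/9, 5/18, 5/9 & 1/36, 5/36\\
12 & 1/24, 1/8 & 1/48, 1/16\\
13 & 1/14, 13/14 & 1/42, 1/28, 13/42, 13/28\\
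15 & 1/24 &\\
18 & 1/36, 1/18, 1/9 &\\
25 & 1/30, 2/15 & 1/60, 1/15\\ \bottomrule
\end{tabular}
\end{center}
When $n$ is a power of $3$, there are no others.

Let $\cJ$ be the finite set consisting of Zywina's $81$ exceptional $j$-invariants, the $j$-invariants in \cite[Table 1]{MR}, and those of the exceptional points in \cite{RSZB}. These are known examples, which conform to Zywina's conjecture; see \cite{Zywina22} and \cite[Section 1]{MR}.

\begin{theorem}[Terao]\label{thm:terao}
Every admissible density is attained by some non-CM curve $E/\Q$. All orbits on $V_i(n)$ have admissible density if $j\in\cJ$, or if $X_{G(n)}(\Q)$ is infinite.
\end{theorem}

The last case is \cite[Theorems 1.1, 1.2, 4.2 and 4.7]{Terao}. The other assertions are contained in the proofs of \cite[Theorems 5.11 and 5.12]{Terao}, which use the conjecture only for the $j$-invariant under consideration.

It remains to show that all densities are admissible when $j\notin\cJ$. \emph{We assume $j\notin\cJ$ from now on}, except in the proof of Theorem \ref{thm:surj}.

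\subsection{Galois images}

We call a prime $p$ \emph{intransitive} if $G$ has more than one orbit on $V_0(p)$. The next statement combines \cite{Serre81,Mazur78,BPR,Zywina15,BDMTV19,BDMTV23,FL} for the mod $\ell$ images with \cite{Greenberg,RZB,SZ,RSZB,BBHJM} for the $\ell$-adic images.

\begin{theorem}\label{thm:images}\hfill
\begin{enumerate}
\item Let $\ell\ge5$. Either $G_\ell=\GL_2(\Z_\ell)$; or $G(\ell)$ is $\Nn(\ell)$, $\Ns(7)$, $S_4(5)$ or an irreducible subgroup of $\Ns(5)$; or $\ell\in\{5,7,13\}$ and $G\le B_0(\ell)$. Moreover, $G$ is not contained in $\Ns(25)$, $\Ns(49)$ or $\Nn(17)$.
\item If $\ell\ge5$ and $G\le B_0(\ell)$, then $G_\ell$ has the same Sylow pro-$\ell$ subgroup as $B_0(\ell)$. The only exceptions are $G\le\Cs(5)$ and $G\le B_0(25)$, where it has the same Sylow pro-$5$ subgroup as that group.
\item The curves $X_{G_2}$ and $X_{G_3}$ have infinitely many rational points, and $G_3$ has index at most $36$.
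\item The group $G_3$ is $\GL_2(\Z_3)$, the group of Elkies \cite{Elkies}, $\Nn(9)$ or $B_0(3)$; or it lies in $B_0(9)$, $\Cs(3)$ or $B^*$; or $G(3)$ is $\Ns(3)$ or $\Nn(3)$, and $G_3$ has index at most $3$ in the preimage of $G(3)$.
\end{enumerate}
\end{theorem}

We also need some results on pairs of primes.

\begin{theorem}\label{thm:pairs}\hfill
\begin{enumerate}
\item If some prime is intransitive, then $G(\ell)\ne\Nn(\ell)$ for all $\ell\ge5$.
\item If $G\le B_0(13)$, then $5$ and $7$ are transitive and $G\not\le\Nn(3)$.
\end{enumerate}
\end{theorem}

Part (1) is due to Darmon--Merel \cite{DM}, Lemos \cite{Lemos1,Lemos2} and Daniels--Rouse \cite[Theorem 6.2]{DR}; see \cite[Section 2]{MR} for this form. In (2), an intransitive prime $5$ or $7$ would give $E$ a cyclic isogeny of degree $65$ or $91$ over a quadratic field, which Vukorepa \cite{Vukorepa} excludes. The curve attached to $B_0(13)\cap\Nn(3)$ has genus $2$, and it has no non-cuspidal, non-CM rational point by \cite{DGJ}.

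\subsection{Modular curves with an elliptic quotient of rank zero}

We use the following case of \cite[Theorem 1]{MR}. The ten curves left open there all have a level with a prime factor outside our list.

\begin{theorem}[Mayle--Rouse]\label{thm:MR}
Let $m\le70$ have all its prime factors in $\{2,3,5,7,13\}$. Then, as $j\notin\cJ$, the Jacobian of $X_{G(m)}$ has no elliptic factor of rank $0$.
\end{theorem}

Recall that $H^0(X_{H},\Omega^1)\otimes\CC=\bigoplus_\Pi\Pi^H$, where $\Pi=\bigotimes\Pi_p$ runs over the representations of $\GL_2$ of the finite adeles attached to newforms of weight $2$. In particular, an elliptic curve is a factor of the Jacobian of $X_H$ exactly when its representation has a non-zero $H$-fixed vector.

Let $W(N)$ be the space of functions on $V_0(N)$ which are orthogonal to all functions of lower level. We say that $G$ \emph{splits at level $N$} if $W(N)^G\ne0$. Thus $G$ splits at a prime level $p$ exactly when $p$ is intransitive. If $G$ splits at two coprime levels, then it splits at their product.

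For a character $\psi$ of $\Z_p^\times$, define $W(p^k,\psi)$ in the same way from the functions on $V_1(p^k)$ on which the scalars act by $\psi$. By Casselman \cite{Casselman}, these representations are irreducible. Moreover, if $\Pi_p$ has conductor $p^c$ and central character $\psi$, then it contains $W(p^k,\psi)$ for all $k\ge\max(c,1)$, and for $c\ge1$ the rest of $\Pi_p$ has level dividing $p^{c-1}$.

\begin{lemma}\label{lem:split}
For each row below, if $G\le H$ then $G$ does not split at any of the levels $N$.
\begin{center}\small
\begin{tabular}{lll}
$H$ & $N$ & conductors\\ \toprule
$\GL_2(\widehat\Z)$ & $14,15,21,26,35,39,52,56,70$ & $14,15,21,26,35,39,26,14,14$\\
$\Nn(4)$ & $3,5,7$ & $48,80,112$\\
$S_4(5)$ & $2,3,13$ & $50,75,325$\\
$\Nn(3)$ & $4,8,16,10$ & $36,36,36,90$\\
$B_0(3)$ & $8,16$ & $24,24$\\
$\Cn(2)$ & $13$ & $52$\\ \bottomrule
\end{tabular}
\end{center}
\end{lemma}

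\begin{proof}
The Jacobian of $X_{H\cap B_0(N)}$ has an elliptic factor of rank $0$ with the stated conductor \cite{Cremona,LMFDB}. Its representation $\Pi$ has an $H$-fixed vector away from $N$, and contains $W(N)$ at the primes dividing $N$. If $G$ splits at level $N$, then $\Pi^{G(mN)}\ne0$, where $m$ is the level of $H$. This contradicts Theorem \ref{thm:MR}.
\end{proof}

\begin{lemma}\label{lem:excl}
None of the following holds.
\begin{enumerate}
\item[(a)] $\Delta\sim1$, and $G\le\Nn(3)$ or $G\le\Ns(7)$.
\item[(b)] $G\le B_0(9)$ or $G\le\Cs(3)$, and $\Delta\sim d$ or $\Delta'\sim d$ with $d\in\{1,-1,-3\}$.
\item[(c)] $G\le B_0(2)\cap B^*$.
\item[(d)] $G\le B_0(6)$ and $\Delta\Delta'\sim\pm1$; or $G\le B_0(10)$ and $\Delta,\Delta',-1$ are dependent modulo squares.
\item[(e)] $G\le B_0(12)$ and $G_2\ne B_0(4)$.
\item[(f)] $G\le B_0(5)\cap\Nn(3)$ and $\lambda_3=\chi_5$.
\item[(g)] $G(9)=\Nn(9)$, $G(2)\cong S_3$, and $G\to G(2)$ factors through $G(9)$.
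\item[(h)] For $p=3$ or $5$, the group $G(p)$ has projective image $S_4$, the induced map $G\to S_3$ is reduction modulo $2$, and either $G\le\Nn(4)$ or $G\to S_4$ factors through $G(4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we exhibit an elliptic factor of rank $0$ and apply Theorem \ref{thm:MR}.

In (a) there are such factors of conductors $36$ and $196$. The curves in (b) are the twists of $X_0(36)$ by $d$. The curve in (c) is $y^2=x^6-34x^3+1$, which covers an elliptic curve of conductor $54$. The curves in (d) are double covers of $X_0(6)$ or $X_0(10)$ with four branch points, and their conductors divide $48$ or $80$. In (e), the group $G_2$ lies in a subgroup of index $2$ of $B_0(4)$, of level dividing $8$. The resulting double covers of $X_0(12)$ are twists of $X_0(24)$ by $\pm1$ or $\pm2$. All these elliptic curves have rank $0$.

For (f), take the twist of $X_0(15)$ by $5$, which has rank $0$. Here $\Pi_5$ has a $B_0(5)$-eigenvector with character $\chi_5$, and $\Pi_3\supset W(3)$ has a $\Nn(3)$-eigenvector with character $\lambda_3$.

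For (g), the representation $W(2)$ of $G$ is induced from a cubic character $\chi$ of $\Cn(9)$ which is trivial on scalars. Take $\Pi$ of conductor $27$. The Jacquet--Langlands transfer of $\Pi_3$ is trivial on the units congruent to $1$ modulo $3$, so it does not contain $\chi$. By Tunnell's dichotomy \cite{Tunnell}, $\Pi_3$ contains $\chi$. The spaces $W(3^k)$ with $k\ge3$ contain only characters of conductor $3^k$, so $\chi$ occurs in level $9$. As $\Pi_2\supset W(2)$, we get $\Pi^{G(18)}\ne0$.

For (h) with $p=3$, either condition gives a curve of level $12$ and index $24$. It has two cusps, three elliptic points of order $3$ and none of order $2$. So it has genus $1$, and every elliptic curve of conductor dividing $144$ has rank $0$.

For (h) with $p=5$, the restriction of $W(5)$ to $S_4$ is the sum of irreducible representations of dimensions $2$ and $3$, and the first is $W(2)$. Each of the four $3$-dimensional irreducible representations of $\PGL_2(\Z/4\Z)\cong S_4\times\Z/2\Z$ occurs in $\Pi_2$ for an elliptic curve of conductor $20$, $40$ or $80$, and these curves have rank $0$. One of the four contains $W(2)$ on restriction to $\Nn(4)$. If $G\not\le\Nn(4)$, then $G(4)=\GL_2(\Z/4\Z)$ because $\Delta\sim5$, and one of the four is the $3$-dimensional summand of $W(5)$. In both cases $\Pi^{G(20)}\ne0$.
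\end{proof}

\begin{lemma}\label{lem:ppower}
The group $G$ does not split at level $2^k$ for $k\ge5$, nor at level $3^k$ for $k\ge3$. Its orbits on $V_1(2^a)$ and $V_1(3^a)$ are stable under the scalars congruent to $\pm1$ modulo $8$ and $9$ respectively.
\end{lemma}

\begin{proof}
If the first claim fails, then $X_{G_p}$ maps to $X_0(32)$ or $X_0(27)$, which have rank $0$. If the second fails, then $W(p^k,\psi)^G\ne0$ for an even character $\psi$ of conductor $p^c\ge16$. There is a newform of weight $2$, level $p^c$ and character $\psi$. As $\psi$ is not real, $X_{G_p}$ has genus at least $2$. Both conclusions contradict Theorem \ref{thm:images}(3).
\end{proof}

\section{Reduction to small Galois sets}\label{sec:collapse}

Fix $n$. For $p^a\,\|\,n$, start with $Y_p=V_1(p^a)$ and its uniform probability measure. Let $\Gamma_p$ be the group of permutations of $Y_p$ induced by $G$. Let $K_p\trianglelefteq\Gamma_p$ be induced by the elements of $G$ which act trivially on $Y_q$ for all $q\ne p$.

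If $M\le K_p$ is normal in $\Gamma_p$, we may \emph{collapse} $Y_p$, that is, replace it by $M\backslash Y_p$ with the image measure. This does not change the densities of the orbits on $\prod Y_p$. Nor does it change those on the quotient by the scalars, which gives the case $i=0$. We keep the notation $Y_p,\Gamma_p,K_p$ after each collapse.

By Goursat's lemma, $\Gamma_p/K_p$ is a quotient of the image of $G$ in $\prod_{q\ne p}\Gamma_q$. In particular,
\begin{equation}\label{eq:goursat}
\text{each chief factor of $\Gamma_p/K_p$ is $G$-isomorphic to one of some $\Gamma_q$, $q\ne p$.}
\end{equation}

\subsection{Inertia}

Let $\ell\ge5$. After a quadratic twist, $E$ has either multiplicative reduction at $\ell$, or good reduction over a totally ramified extension $F/\Q_\ell$ of minimal degree $e\in\{1,3,4\}$. In the first case put $F=\Q_\ell$ and $e=1$. In the second case, inertia acts on the prime-to-$\ell$ torsion through a cyclic group of order $e$, and the inertia group $I_F$ of $F$ acts trivially.

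\begin{lemma}\label{lem:inertia}
Let $\ell\ge5$ with $\ell\nmid|G(\ell)|$. Then $G(\ell^2)$ contains a non-scalar matrix congruent to $I$ modulo $\ell$.

If $G(\ell)=\Nn(\ell)$, then $E$ has potentially good reduction at $\ell$. Let $M$ be the normal closure in $G(\ell)$ of the image of $I_F$, and put $C=\Cn(\ell)$. Then $M$ is transitive on $V_1(\ell)$, or $\ell$ has one of the following types.
\begin{description}
\item[Type 3] $\ell\equiv2\pmod3$, $e=3$, $M=C^3$ and $v_\ell(j)\ge4$.
\item[Type 4] $\ell\equiv3\pmod4$, $e=4$, $M=C^4$ and $v_\ell(j-1728)\ge3$. The reduction is supersingular, and a generator $\iota_\ell$ of tame inertia generates $C$.
\item[Type 6] $\ell=7$, $e=3$, the reduction is ordinary, and the $M$-orbits on $V_1(7)$ are the six fibers of the norm form.
\end{description}
\end{lemma}

\begin{proof}
Suppose that the reduction is multiplicative or ordinary. Then $I_F$ acts on $T_\ell E$ by triangular matrices, whose diagonal characters are the cyclotomic and the trivial one. Wild inertia gives the first claim.

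In this case the inertia group of $\Q_\ell$ acts on $E[\ell]$ with diagonal characters $\chi\psi^{-1}$ and $\psi$, where $\chi$ is cyclotomic and $\psi$ has order $e$. An element of $\Nn(\ell)$ with an eigenvector has eigenvalues in the ratio $\pm1$. So $G(\ell)=\Nn(\ell)$ gives $\chi^2=\psi^4$, which forces $e=3$ and $\ell=7$. Then $M$ is generated by the conjugates of a reflection and contains the elements of $C$ of norm $1$. This is type 6.

Suppose that the reduction is supersingular. Let $v\in\frac1e\Z$ be the valuation of the coefficient of $T^\ell$ in the series $[\ell](T)$ of the formal group. If $v<1$, then $v<\ell/(\ell+1)$, and some $\ell$-torsion point has valuation $v/(\ell^2-\ell)$. This contradicts $\ell\nmid|G(\ell)|$. So $v\ge1$, and the points of order $\ell$ and $\ell^2$ have valuations $1/(\ell^2-1)$ and $1/(\ell^4-\ell^2)$. Hence $\ell^2$ divides $|G(\ell^2)|$, which gives the first claim.

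Let $g$ generate the image of inertia in $G(\ell)=\Nn(\ell)$. The order of $g^e$ is a multiple of $(\ell^2-1)/e$. Elements outside $C$ have order dividing $2(\ell-1)$. So $g\in C$ and $M=C^e$, unless $\ell=5$, $e=3$ and $g\notin C$ has order $8$. In that case $M\supseteq C^2$ and $\lambda_5(g)=-1$, so $M$ is transitive.

If $e=3$ or $4$, then $j\equiv0$ or $1728$ is supersingular modulo $\ell$, which gives the congruence on $\ell$. The Hasse invariant has simple zeros, so it is a unit multiple of $c_4$ or $c_6$ respectively. Thus $v\ge1$ gives $v_\ell(j)\ge3$ or $v_\ell(j-1728)\ge2$. The first valuation is prime to $3$ when $e=3$, and the second is odd when $e=4$.
\end{proof}

\begin{lemma}\label{lem:recip}
Let $\ell$ have type 4. Suppose that $G\le\Nn(m)$, where $m$ is $8$ or an odd prime other than $\ell$, and that $\iota_\ell\notin\Cn(m)$. Then $\ell\equiv3\pmod8$ if $m=8$, and $\leg{-\ell}{m}=-1$ otherwise. In particular, for two primes $\ell,\ell'$ of type 4, the signs $\kappa_{\ell'}(\iota_\ell)$ and $\kappa_\ell(\iota_{\ell'})$ are not both $-1$.
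\end{lemma}

\begin{proof}
On the prime-to-$\ell$ Tate modules, a Frobenius element $\phi$ of $F$ conjugates $\iota_\ell$ to $\iota_\ell^{\,\ell}=-\iota_\ell$. So $\phi$ and $\iota_\ell\phi$ have trace $0$ and determinant $\ell$. One of them lies in $\Cn(m)$, which gives the first statement. The second follows by quadratic reciprocity.
\end{proof}

\subsection{The primes \texorpdfstring{$\ell\ge5$}{at least 5}}

\begin{lemma}\label{lem:fibers}
Let $\ell$ be odd, and let $G(\ell)$ be irreducible of order prime to $\ell$. Then the kernel of $G_\ell\to G(\ell)$ is transitive on the fibers of $V_1(\ell^a)\to V_1(\ell)$.
\end{lemma}

\begin{proof}
Let $\fg=\{A\in M_2(\F_\ell): I+\ell A\in G(\ell^2)\}$. By taking $\ell$-th powers, it suffices to show that $\fg v=\F_\ell^2$ for all $v\ne0$. The trace is non-zero on $\fg$ because $\det$ is surjective. Averaging over $G(\ell)$ then shows that $\fg$ contains the scalars.

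If $\fg v\neq\F_\ell^2$, then $v$ and its conjugates are common eigenvectors of $\fg$. So $\fg$ is scalar or is a split Cartan algebra, and in the latter case $G\le\Ns(\ell^2)$. Both are excluded by Theorem \ref{thm:images} and Lemma \ref{lem:inertia}.
\end{proof}

We treat the primes $\ell\ge5$ dividing $n$ in decreasing order. Each step leaves a group $\Gamma_\ell$ of order $2^a3^b$. When we reach $\ell$, it therefore divides the order of no other $\Gamma_q$. By \eqref{eq:goursat}, we may collapse $Y_\ell$ by the group generated by the elements of $\ell$-power order. There are three cases.
\begin{itemize}
\item If $G_\ell=\GL_2(\Z_\ell)$, then $Y_\ell$ becomes a point.
\item If $G\le B_0(\ell)$, then $\Gamma_\ell$ becomes abelian of exponent dividing $\ell-1$. Outside the two exceptions in Theorem \ref{thm:images}(2), $Y_\ell$ consists of two copies of $\F_\ell^\times$, of masses $1/(\ell+1)$ and $\ell/(\ell+1)$. The group $G$ acts on them by the two isogeny characters.
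\item Otherwise $Y_\ell$ becomes $V_1(\ell)$, by Lemma \ref{lem:fibers}. If $G(\ell)=\Nn(\ell)$, we collapse further by the group $M$ of Lemma \ref{lem:inertia}. This leaves one point, or $3$, $4$ or $6$ points according to the type.
\end{itemize}
Apart from $S_4(5)$, the resulting groups have chief factors of prime order only.

\subsection{The primes 2, 3 and 5}

Suppose that $2$ is transitive. Choose $\varrho\in G_2$ of order $3$, and identify $T_2E$ with $\Z_2[\varrho]$. Then $M_2(\F_2)=\F_4\oplus\F_4\sigma$, where $\sigma$ is conjugation. Let $k\ge1$ be maximal with $G\le\Nn(2^k)$. Let $P$ be the kernel of $G_2\to G(2)$, and put $P_0=[P,\varrho]$, a normal subgroup of $G_2$.

\begin{lemma}\label{lem:two}
The $P_0$-orbits on $V_1(2^a)$, for $a\ge k$, are the fibers over $V_1(2^k)$. If $k=1$, then the Frattini quotient of $P_0$ is its image modulo $4$, which has order $4$. Moreover $k\le3$, and if $k\ge2$ then either $G(2^k)=\Nn(2^k)$, or $k=2$ and $\lambda_2=1$.
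\end{lemma}

\begin{proof}
The group $P$ centralizes $\varrho$ modulo $2^k$ but not modulo $2^{k+1}$. So the image of $P_0$ modulo $2^{k+1}$ is $I+2^k\F_4\sigma$. For $k\ge2$, squaring gives the same elements in all higher levels. For $k=1$, we have $(I+2A)^2=I+4(A+A^2)$, and the matrices $A+A^2$ with $A\in\F_4\sigma$ span those of trace zero. Hence the squares of $P_0$ generate the kernel of $\SL_2(\Z_2)\to\SL_2(\Z/4\Z)$. The first two claims follow.

The curve attached to $\Nn(16)$ has genus $2$, so $k\le3$. Let $k\in\{2,3\}$. The quadratic characters of the $2$-group $\Nn(2^k)/\langle\varrho\rangle$ are generated by $\kappa_2$, $\chi_{-4}$ and, if $k=3$, $\chi_{-8}$. As $\kappa_2$ is odd, a proper image has $\kappa_2=\chi_{-4}$ or $\kappa_2=\chi_{-8}$. For $k=3$, these conditions define curves of genus $1$ and conductor dividing $64$, hence of rank $0$.
\end{proof}

\begin{lemma}\label{lem:S4}
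If $G(3)=\GL_2(\F_3)$, then $Y_3$ collapses to a point. If $G(5)=S_4(5)$, then $Y_5$ collapses to a quotient of $V_0(5)$ with three points.
\end{lemma}

\begin{proof}
Let $p=3$ with $G_3=\GL_2(\Z_3)$, or let $p=5$. Suppose that $K_p$ is scalar modulo $p$. Then the projective representation $G\to S_4$ factors through the image of $G$ in $\prod_{q\ne p}\Gamma_q$. The chief factors of order $4$ at $3$ and at $5$ are not isomorphic, as their sign characters are $\chi_{-3}$ and $\chi_5$. So the chief factor of order $4$ of $S_4$ occurs only in $\Gamma_2$, where it is isomorphic to $E[2]$. It is the unique minimal normal subgroup of $S_4$, so $G\to S_4$ factors through $G_2$.

If $k=1$, this map is the conjugation action on the quotient $A_4$ of $P_0\langle\varrho\rangle$, and it factors through $G(4)$ by Lemma \ref{lem:two}. If $k\ge2$, then $G\le\Nn(4)$. Both contradict Lemma \ref{lem:excl}(h).

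So $K_p$ contains the quaternion group $Q_8$ modulo $p$. This group has three orbits on $V_1(5)$, each stable under the scalars, and it is transitive on $V_1(3)$. For $p=3$, taking commutators shows that $K_3$ also contains all matrices of determinant $1$ congruent to $I$ modulo $3$. Thus $K_3$ is transitive.

It remains to treat the group of Elkies. It has level $9$, contains the scalars, and meets $\SL_2(\Z/9\Z)$ in a copy of $\SL_2(\F_3)$. By \cite{Elkies},
\[
j=\frac{3^7(t^2-1)^3(t^6+3t^5+6t^4+t^3-3t^2+12t+16)^3(2t^3+3t^2-3t-5)}{(t^3-3t-1)^9}
\]
for some $t\in\mathbb P^1(\Q)$. Considering the four classes of $t$ modulo $3$, we find that $v_3(j)\ge7$ and $3\nmid v_3(j)$.

For a model $y^2=x^3+Ax+B$, this gives $v_3(A^3/B^2)\ge7$ and $3\nmid v_3(B)$. By Hensel's lemma, $\Q_3(E[2])=\Q_3(\zeta_3,\sqrt[3]B)$, and $\Delta/2B^2$ is a cube in $\Q_3$. Now $\zeta_3$, $2$ and $B$ are independent modulo cubes in $\Q_3^{\mathrm{nr}}(\zeta_3)$. So the subgroup of wild inertia which fixes $E[2]$ acts non-trivially on both $\zeta_9$ and $\sqrt[3]\Delta$. It acts trivially on $T_2E$, and hence on all prime-to-$3$ torsion.

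Its normal closure $M$ in $G_3$ thus contains an element of order $3$ modulo $3$, and has determinant $1+3\Z_3$. Taking commutators with $G_3$ gives $M\supseteq G_3\cap\SL_2(\Z_3)$. Hence $M=\{g\in G_3:\det g\equiv1\bmod3\}$. No element of order $3$ in our copy of $\SL_2(\F_3)$ is triangular modulo $9$, so this copy is transitive on the twelve elements of $V_0(9)$. Therefore $M$ is transitive on $Y_3$.
\end{proof}

No $\Gamma_q$ with $q$ odd now has a chief factor of order $4$. If $2$ is transitive, then \eqref{eq:goursat} shows that $K_2$ contains the image of $P_0$. We collapse $Y_2$ to $V_1(\gcd(n,2^k))$.

Finally, let $G(3)=\Nn(3)$. The summand $\F_9\sigma$ of $M_2(\F_3)=\F_9\oplus\F_9\sigma$ is irreducible, and no other $\Gamma_q$ has a chief factor of order $9$. By Theorem \ref{thm:images}(4) and \eqref{eq:goursat}, we may collapse $Y_3$ to $V_1(3)$, or to $V_1(9)$ if $G_3=\Nn(9)$ and $9\mid n$.

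\subsection{Triples}

A \emph{triple} is a $G$-set with three points. We identify it with $\F_3$, so that $G$ acts by affine maps, and call the linear part its \emph{character}. For a transitive prime $p$, the set $Y_p$ is now a point, or a product of triples and of a set $Z_p$ on which $G$ acts through a $2$-group, as follows.
\begin{center}\small
\begin{tabular}{lll}
case & characters of the triples & $|Z_p|$\\ \toprule
$Y_2=V_1(2)$, $V_1(4)$, $V_1(8)$ & $\kappa_2$ & $1$, $4$, $16$\\
$Y_3=V_1(3)$ & none & $8$\\
$Y_3=V_1(9)$ & $1$ and $\kappa_3$ & $8$\\
$S_4(5)$ & $\chi_5$ & $1$\\
type 3 & $\kappa_\ell$ & $1$\\
type 4 & none & $4$\\
type 6 & $1$ & $2$\\ \bottomrule
\end{tabular}
\end{center}
Here $\kappa_2$ is the character of $\sqrt\Delta$. The element $-I$ acts trivially on all these factors except $Z_2$ and $Z_3$.

The image of $G$ acting on a product $\F_3^r$ of triples has a normal Sylow $3$-subgroup, consisting of translations. A \emph{cubic relation} is a non-zero linear form on $\F_3^r$ which vanishes on that subgroup. Decomposing under a Sylow $2$-subgroup, we see that every cubic relation is a sum of relations, each involving only triples with one and the same character. Every relation involves at least two primes.

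\section{Degrees of points on \texorpdfstring{$X_0(n)$ and $X_1(n)$}{X0(n) and X1(n)}}\label{sec:degrees}

In this section we prove Theorem \ref{thm:main}, using the next result. Its proof is deferred to Section \ref{sec:points}.

\begin{theorem}\label{thm:relations}
There is no non-empty finite set $S$ of primes with either of the following properties.
\begin{enumerate}
\item[(C)] The primes of $S$ have type 3, the characters $\kappa_\ell$ with $\ell\in S$ are equal, and their triples satisfy a cubic relation with no zero coefficient.
\item[(Q)] The primes of $S$ have type 4 or 6, and either $\prod_{\ell\in S}\lambda_\ell=1$, or $G(8)=\Nn(8)$ and $\prod_{\ell\in S}\lambda_\ell=\chi_8$.
\end{enumerate}
\end{theorem}

Let $\mathcal I$ be the set of intransitive primes dividing $n$. By Theorem \ref{thm:pairs}(2) and the first row of Lemma \ref{lem:split}, $\mathcal I$ is empty, a single prime in $\{2,3,5,7,13\}$, $\{2,3\}$ or $\{2,5\}$. When $\mathcal I\ne\emptyset$, there are no primes of type 3, 4 or 6, by Theorem \ref{thm:pairs}(1).

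Fix an orbit on $V_i(n)$, of density $\delta$, and let $\delta_p$ be the density of its image at $p$. We will often use the following rule. The density of an orbit on $Y\times Y'$ is the density of its image in $Y$, times the density of an orbit on $Y'$ of the stabilizer of a point of that image.

\subsection{No intransitive prime}

Let $Z'=\prod_{\ell\ge7}Z_\ell$.

\begin{lemma}\label{lem:twopart}
The group $G$ is transitive on $Z'$, and its orbits on $Z_2\times Z'$ have density at least $1/2$.
\end{lemma}

\begin{proof}
If $|Z_2|\le4$, then the second claim follows from the first by the action of $-I$. If $|Z_2|=16$, then $G(8)=\Nn(8)$, and we include the factor $Z_2/\pm1$ in the argument below.

We write quadratic characters additively. For $\ell$ of type 4, the group acting on $Z_\ell$ is dihedral of order $8$. Its commutator pairing is $\kappa_\ell\wedge\epsilon_\ell$, where $\epsilon_\ell=\chi_{-\ell}$. On $Z_2/\pm1$, the commutator subgroup is generated by the scalar $5$, and the pairing is $\kappa_2\wedge\epsilon_2$ with $\epsilon_2=\chi_{-8}$.

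We claim that commutators of $G$ generate the product of these central subgroups of order $2$. Otherwise $\sum_{p\in A}\kappa_p\wedge\epsilon_p=0$ for a non-empty set $A$. Since $\kappa_2$ and $\epsilon_2$ are independent, $A$ contains an odd prime $\ell$. Pairing with $\iota_\ell$ gives
\[
\kappa_\ell=\sum_{p\in A\setminus\{\ell\}}\kappa_p(\iota_\ell)\,\epsilon_p .
\]
For odd $\ell'\in A\setminus\{\ell\}$ this yields $\kappa_\ell(\iota_{\ell'})=\kappa_{\ell'}(\iota_\ell)$, and both vanish by Lemma \ref{lem:recip}. So $\kappa_\ell=\chi_{-8}$ and $\iota_\ell\notin\Cn(8)$, whence $\ell\equiv3\pmod 8$. Frobenius at $\ell$ then lies in $\Cn(\ell)$. But it conjugates the generator $\iota_\ell$ of this abelian group to $\iota_\ell^{\,\ell}\neq\iota_\ell$. This proves the claim.

We divide by these central subgroups. What remains is a vector space over $\F_2$ on which $G$ acts by translations. The coordinates of the translations are the $\lambda_\ell$, together with $\chi_8$ and $\lambda_2$ if $|Z_2|=16$. By Theorem \ref{thm:relations}, all of these apart from $\lambda_2$ are independent.
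\end{proof}

There is no cubic relation among the triples at odd primes. Indeed, $\chi_5$ is even and non-trivial, while the $\kappa_p$ are odd. Moreover, inertia at a prime of type 3 or 6 gives an element of order $3$ in $G(3)$, so such a prime cannot occur together with $\Nn(3)$. A relation could thus involve only primes of type 3, and Theorem \ref{thm:relations} excludes this.

After dividing by the Sylow $3$-subgroup, the product of all the triples therefore has one or three points, and three only if $2\mid n$. So $\delta=\alpha\beta$, where $\alpha\in\{1/3,2/3,1\}$, $\alpha=1$ for odd $n$, and $\beta$ is the density of an orbit on $\prod Z_p$ or on its quotient by the scalars.

The number $\beta$ is a power of $2$. Lemma \ref{lem:twopart} and the action of $-I$ give the following.
\begin{itemize}
\item If $3\nmid n$ and $4\nmid n$, then $\beta=1$.
\item If $3\nmid n$, then $\beta\ge1/2$. If $4\nmid n$, then $\beta\ge1/4$.
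\item In general, $\beta\ge1/8$ for $i=0$ and $\beta\ge1/16$ for $i=1$.
\end{itemize}
In each case $\delta$ is admissible.

\subsection{The cases \texorpdfstring{$\mathcal I=\{5\}$ and $\mathcal I=\{7\}$}{5 and 7}}

Write $\mathcal I=\{r\}$ and $Y'=\prod_{p\ne r}Y_p$. By Lemma \ref{lem:split}, $G\not\le\Nn(4)$. So $Y'$ is a product of triples and possibly $Z_3$.

These triples satisfy no relation. One between $2$ and $3$ is excluded by Lemma \ref{lem:excl}(a) and (g). One between $2$ and $5$ would make $G$ split at level $10$, and hence at level $70$. Therefore $G$ is transitive on $Y'$, and $\delta$ is the density of an orbit on $Y_r$ of the stabilizer $\Sigma$ of a point of $Y'$. For $i=0$, both sets are taken modulo scalars.

Suppose first that $G(5)$ is an irreducible subgroup of $\Ns(5)$. This is a $2$-group, so the triples collapse. We are left with an orbit of a $2$-group containing $-I$ on $V_i(5)$, or with an orbit of a $2$-group on $V_i(15)$ which surjects onto $V_i(3)$. For $i=0$ we get $\delta\in\{1/6,1/3,2/3\}$. For $i=1$ we may also get $1/12$, and $1/24$ if $15\mid n$. These are admissible.

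In the other cases $\Gamma_r$ has exponent dividing $12$. If $g\in G$ has order $8$ on $Z_3$, then $-g^{12}$ acts trivially on $Y'$ and as $-1$ on $Y_r$. If $Z_3$ is absent, then $-I$ does so. Hence the orbits of $\Sigma$ are stable under $-1$.

If $G\le B_0(7)$, then $\delta\in\{1/8,7/8\}$, or $i=1$ and $\delta\in\{1/24,7/24\}$.

Let $G\le B_0(5)$. The set $Y_5/\pm1$ is a union of stable subsets, on which a $2$-group acts. Each consists of two points of mass $5/12$, or of two or eight points of mass $1/12$ or $1/60$. The last mass occurs only if $G\le B_0(25)$ and $25\mid n$. So $\delta$ is admissible, except possibly for $i=0$ and $\delta=1/15$.

In that case $\Sigma$ is intransitive on the four non-rational cyclic subgroups of order $25$ which contain the rational subgroup of order $5$. The group $G$ permutes them through the ratio of the isogeny characters, whose square is $\chi_5$. So $\chi_5$ is trivial on $\Sigma$. The only non-trivial quadratic character which can be trivial on $\Sigma$ is $\lambda_3$, and this contradicts Lemma \ref{lem:excl}(f).

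Finally, let $G(7)=\Ns(7)$. We claim that $K_7$ contains its Sylow $3$-subgroup. This subgroup is detected by two triples, given by the classes of $xy$ and $x/y$ modulo cubes for vectors $(x,y)$ off the axes. Their characters are trivial and non-trivial respectively. We must exclude a relation which involves one of them.

If $G_3=\Nn(9)$, then $E$ has potentially good reduction at $7$, because $7\not\equiv\pm1\pmod9$. Also $e\ne3$, as $3\nmid|G(3)|$. Supersingular reduction would then give an element of order $48$ in $G(7)$, so the reduction is ordinary. Thus $K_7$ contains $\diag(2,1)$ and its conjugate, and the claim holds.

Otherwise a relation involves only $2$, $5$ and $7$. One with trivial character needs $\Delta\sim1$, contrary to Lemma \ref{lem:excl}(a). One with non-trivial character makes $G$ split at level $14$, $35$ or $70$, since each triple involved is a quotient of an orbit in $V_0(p)$. This contradicts Lemma \ref{lem:split} and proves the claim.

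After collapsing, $Y_7/\pm1$ consists of a stable pair of points of mass $1/8$ and a stable pair of points of mass $3/8$. So $\delta\in\{1/8,1/4,3/8,3/4\}$.

\subsection{The case \texorpdfstring{$\mathcal I=\{13\}$}{13}}

By Theorem \ref{thm:pairs} and Lemma \ref{lem:split}, only $Y_2$ and $Y_{13}$ remain. Moreover $G(2)\cong S_3$, and $G$ does not split at level $4$. Since $\lambda_2=1$ would give such a splitting, Lemma \ref{lem:two} shows that $G(2^k)=\Nn(2^k)$.

As $\Gamma_{13}$ is abelian, $K_2$ contains $[\Gamma_2,\Gamma_2]$, and hence $\varrho$ and $-1$. So $Y_2$ collapses to a transitive set of $2$-power order on which $-I$ acts trivially. It is a point if $k=1$.

For $i=0$ we get $\delta\in\{1/14,13/14\}$. For $i=1$ we get $\delta=d/84$ or $13d/84$, where $d\mid6$ is the order of $\phi^2$ on the stabilizer of a point of $Y_2$, for one of the isogeny characters $\phi$. This is admissible unless $d=1$.

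Suppose that $d=1$. Then $\phi^4=1$. Also $G\le\Nn(4)$, because $X_1(13)$ has no non-cuspidal rational point. Passing to the $13$-isogenous curve if necessary, we may assume that $\phi$ is the character of the kernel. By the parametrizations in \cite{Zywina15,RZB}, there are coprime integers $a,b$ with $ab(a-b)\neq0$, and $u\in\Q$, such that
\[
-4u^3(u+8)=j=\frac{(h^2+5h+13)(h^4+7h^3+20h^2+19h+1)^3}{h},
\]
where $h=(a^3-4a^2b+ab^2+b^3)/(ab(a-b))$.

For a prime $q\mid ab(a-b)$, this gives $-13\,v_q(ab(a-b))=v_q(j)=v_q(4)+4v_q(u)$. Hence $|ab(a-b)|$ is $4$ times a fourth power. The three factors are pairwise coprime, so $x^4\pm y^4=4z^4$ has a solution with $xyz\ne0$. This contradicts Fermat's theorem that $x^4\pm y^4$ is not a non-zero square when $xy\neq0$.

\subsection{The case \texorpdfstring{$\mathcal I=\{3\}$}{3}}\label{sec:three}

By Lemma \ref{lem:split}, only $Y_3$ and, for even $n$, the triple $V_1(2)$ remain. The density $\delta_3$ is admissible for the $3$-part of $n$, by Theorem \ref{thm:terao}. So we may assume that $n$ is even and that $\delta=\delta_3/3$ or $2\delta_3/3$. This is admissible whenever
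\begin{equation}\label{eq:three}
\delta_3\in\{1/4,1/2,3/4\},\quad\text{or}\quad 9\mid n\ \text{ and }\ \delta_3\in\{1/12,1/6\}.
\end{equation}

The remaining case is $i=1$ and $\delta_3=1/36$. By Lemma \ref{lem:ppower}, the corresponding orbit of cyclic subgroups has density at most $1/12$ and comes from level $9$. So $G\le B_0(9)$. As $K_2$ is not transitive, \eqref{eq:goursat} shows that $\kappa_2$ is the character of a chief factor of order $3$ of $G_3$. Thus $\Delta\sim1$ or $\Delta\sim-3$, contrary to Lemma \ref{lem:excl}(b).

\subsection{The cases with \texorpdfstring{$2\in\mathcal I$}{2 intransitive}}

Here $G\not\le S_4(5)$, by Lemma \ref{lem:split}. If only $Y_2$ remains, then Theorem \ref{thm:terao} applies. In the other cases we will use the following lemma.

\begin{lemma}\label{lem:comm}
Suppose that $G\le B_0(2)$ and that $\Delta,\Delta',-1$ are independent modulo squares. Then $[G_2,G_2]=\{\mat abcd\in\SL_2(\Z_2): 2\mid b,\ 4\mid c\}$.

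If moreover $G$ acts on $Y'=\prod_{p\ne2}Y_p$ through an abelian group, then $\delta=\delta'/3$ or $2\delta'/3$. Here $\delta'$ is the density of an orbit on $Y'$ of a subgroup of index at most $2$ in $G$ which contains $-I$.
\end{lemma}

\begin{proof}
The pro-$2$ group $B=B_0(2)\le\GL_2(\Z_2)$ is generated by $u=\mat1101$, $l=\mat1021$, $\diag(-1,1)$ and $t=\diag(5,1)$, and $B\cap\SL_2(\Z_2)$ is generated by $u$ and $l$. The commutator subgroup $B'$ contains $u^2$ and $l^2$, so it is the group in the statement. The characters $b$ and $c/2$ modulo $2$ are those of $\sqrt\Delta$ and $\sqrt{\Delta'}$.

By hypothesis, $B$ is generated by $t$ and the normal subgroup $H=G_2B'$. The commutators of $t$ with $u$ and $l$ are powers of $u^4$ and $l^4$, so $t$ is central modulo $B'^2[B',B]$. It follows that $[H,H]=B'$. Then $H=G_2[H,H]$, and so $H=G_2$.

For the second statement, collapse $Y_2$ by $B'$. At most four points remain, and $-I$ fixes them. They form two $G$-orbits, of masses $1/3$ and $2/3$, each with at most two points.
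\end{proof}

\emph{The case $\mathcal I=\{2,5\}$.} Here $G\le B_0(10)$, and only $Y_2$ and $Y_5$ remain, by Lemma \ref{lem:split}. There is no rational cyclic $50$-isogeny \cite{Kenku}, so the exceptions in Theorem \ref{thm:images}(2) do not occur. By Lemma \ref{lem:excl}(d), we may apply Lemma \ref{lem:comm}. We have $\delta'\in\{1/6,5/6\}$, or $i=1$ and $\delta'\in\{1/12,5/12\}$. So $\delta$ is admissible.

In the remaining cases only $Y_2$ and $Y_3$ are left. As $\Gamma_2$ is a $2$-group, we may collapse $Y_3$ by the normal Sylow $3$-subgroup of $\Gamma_3$. A $2$-group then acts on the product.

\emph{The case $G\le\Nn(3)$ with $G(3)$ irreducible.} By Lemma \ref{lem:fibers}, $Y_3=V_1(3)$. By Lemmas \ref{lem:split} and \ref{lem:ppower}, $G$ does not split at any level $2^a\ge4$. So $\delta_2\ge1/3$ for $i=0$, and $\delta_2\ge1/6$ for $i=1$. Hence $3\delta$ is a power of $2$, and $\delta\ge1/48$. If $i=0$ or $4\nmid n$, then $\delta\ge1/12$. These densities are admissible.

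\emph{The case $G_3=B_0(3)$.} By the same two lemmas, $G$ does not split at any level $2^a\ge8$. If $E$ has no rational cyclic $4$-isogeny, then $\delta_2\ge1/6$ as before. If it has one, then $G_2=B_0(4)$ by Lemma \ref{lem:excl}(e), and again $\delta_2\ge1/6$. Thus $\delta_2\in\{1/6,1/3,2/3\}$, where $1/6$ needs $4\mid n$. Also $\delta/\delta_2\in\{1/4,3/4\}$, or else $i=1$, $4\mid n$ and $\delta/\delta_2\in\{1/8,3/8\}$. All these products are admissible.

\emph{The case $G_3\lneq B_0(3)$.} By Lemma \ref{lem:excl}(c), $G\le B_0(9)$ or $G\le\Cs(3)$. By Lemma \ref{lem:excl}(b) and (d), we may apply Lemma \ref{lem:comm}. We have $\delta'=\delta_3$ or $\delta_3/2$, and the denominator of $\delta'$ is not divisible by $8$. So $\delta'$ is one of the values in \eqref{eq:three}, and $\delta$ is admissible, unless $\delta_3=1/36$.

If $\delta_3=1/36$, then $G\le B_0(9)$ as in Section \ref{sec:three}. The group $G_3$ then has index $3$ in $B_0(9)$ and does not contain the scalar $4$. It is therefore the kernel of a cubic character of $B_0(9)$. Such a character depends only on the diagonal entries modulo $9$, since $\diag(-1,1)$ inverts the upper and lower unipotent matrices. Ours is non-trivial on scalars and does not factor through $\det$. So one of the two diagonal entries is $\pm1$ modulo $9$ on all of $G_3$. Then $E$ or an isogenous curve gives a non-cuspidal rational point on $X_1(18)$, contrary to \cite{Mazur77}.

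This proves Theorem \ref{thm:main}, given Theorem \ref{thm:relations}.

\section{Rational points on the entanglement curves}\label{sec:points}

Suppose that $S$ satisfies (C) or (Q). Put $N=\prod_{\ell\in S}\ell$ and $s=|S|$. Let $M=8N$ in the case of (Q) involving $\chi_8$, and $M=N$ otherwise. In case (C) we have $s\ge2$.

\subsection{Local solubility}

\begin{lemma}\label{lem:three}
In case (Q) we have $s\ge3$.
\end{lemma}

\begin{proof}
The product of the $\lambda_\ell$ is unramified at odd primes. If $\ell\in S$ has type 4, then $\lambda_\ell(\iota_\ell)=-1$. So $\kappa_{\ell'}(\iota_\ell)=\lambda_{\ell'}(\iota_\ell)=-1$ for some other $\ell'\in S$. If $s\le2$, then Lemma \ref{lem:recip} shows that $7\in S$ and that $7$ has type 6.

If $S=\{7\}$, then $\lambda_7=\chi_8$, and $G$ splits at level $56$. This contradicts Lemma \ref{lem:split}.

If $S=\{7,\ell\}$, then $\leg{-\ell}{7}=-1$, that is, $\leg7\ell=-1$. A decomposition group $D$ at $7$ fixes a line in $E[7]$, so $\lambda_7$ is trivial on $D$, as is $\chi_8$. On $E[\ell]$, the group $D$ centralizes its inertia subgroup of order $3$, and so it lies in $\Cn(\ell)$. Hence $\lambda_\ell$ takes the value $\leg7\ell=-1$ on Frobenius, a contradiction.
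\end{proof}

\subsection{Representations of rank zero}

Let $\sG=\PGL_2(\Z/M\Z)$, with diagonal subgroup $T$, and put $u=\mat1101$, $U=\langle u\rangle$ and $w=\mat0{-1}10$. We say that an irreducible representation $\pi$ of $\sG$ has \emph{rank zero} if it occurs in some $\Pi$ with trivial central character and non-zero central value $L(\Pi,1)$.

For a character $\mu$ of $\F_\ell^\times$, let $I(\mu)$ be the space of functions on $\PGL_2(\F_\ell)$ with $\phi(\mat ab0dg)=\mu(a/d)\phi(g)$, under right translation. Let $\pi_\mu$ be its unique constituent of dimension greater than $1$. For $g$ with bottom row $(c,d)$, put $v_\mu(g)=\mu(\det g/cd)$ if $cd\ne0$, and $v_\mu(g)=0$ otherwise.

The vector $v_\mu$ is fixed by the diagonal matrices, and $wv_\mu=\mu(-1)v_\mu$. Its component in each non-trivial eigenspace of $u$ is given by a non-zero Gauss sum. For $\mu\ne1$, it lies in $\pi_\mu$ and is orthogonal to the $u$-fixed vectors. For $\mu=1$, we replace it by its projection to $\pi_\mu$.

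\begin{lemma}\label{lem:rankzero}
Let $\ell\in S$, $M'=M/\ell$ and $\mu\ne1$. Let $\pi'$ be an irreducible representation of $\PGL_2(\Z/M'\Z)$. Assume the following.
\begin{enumerate}
\item There is a $T$-fixed vector $v'\in\pi'$ with $wv'=-\mu(-1)v'$, which has a non-zero component in an eigenspace of $u$ whose eigenvalue has order $M'$.
\item There is a character $\nu$ of $(\Z/M'\Z)^\times$ with $\nu(-1)=-\mu(-1)$, such that neither $\nu$ nor $\bar\nu$ occurs in the action of $T$ on $\pi'^{\,U}$.
\end{enumerate}
Then $\pi=\pi_\mu\otimes\pi'$ has rank zero.
\end{lemma}

\begin{proof}
Put $v=v_\mu\otimes v'$, so that $wv=-v$. Let $X$ be the quotient by the scalars of the full, geometrically disconnected, modular curve of level $M$. By Manin \cite{Manin}, $H_1(X,\text{cusps};\CC)$ is the space of functions on $\sG$, modulo the sum of those right-invariant under $w$ and those right-invariant under $wu$.

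For a non-zero linear form $\xi$ on $\pi$, consider the chain $g\mapsto\xi(gv)$. It is closed, since $v$ is orthogonal to $\pi^U$. It is right $T$-invariant. So the integral over it of a form in $\Pi$ is a Hecke integral, and is a multiple of $L(\Pi,1)$. This integral also vanishes unless $\Pi$ contains the self-dual representation $\pi$. The same holds for the complex conjugate function.

Suppose that $\pi$ does not have rank zero. Then all holomorphic and antiholomorphic forms integrate to zero over the chain, so its class is zero. This means that $v\in\pi^w+\pi^{wu}$. As $wv=-v$, there is $h\in\pi$ with
\[
uh=wh=h-v .
\]
View $h$ as a $\pi'$-valued function on $\PGL_2(\F_\ell)$. Evaluating at the identity, where $v_\mu$ vanishes, gives $h(1)\in\pi'^{\,U}$ and $h(w)=w\,h(1)$. By (2), $h(w)$ has no component of character $\nu^{\pm1}$ under $T$. Evaluating at $wu^x$ gives $h(wu^x)-u\,h(wu^{x+1})=\bar\mu(x)v'$, and therefore
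\[
(1-u^\ell)\,h(w)=\sum_{x=0}^{\ell-1}\bar\mu(x)u^xv'.
\]

So for $z$ of order $M'$, the component of $h(w)$ in the $z$-eigenspace of $u$ is $F(z)$ times that of $v'$, where
\[
F(z)=\frac{\sum_{x=0}^{\ell-1}\bar\mu(x)z^x}{1-z^\ell}=\frac1{g(\mu)}\sum_{b\in\F_\ell^\times}\frac{\mu(b)}{1-\zeta_\ell^bz}
\]
and $g(\mu)$ is the Gauss sum. By (1), these components of $v'$ are non-zero, and $T$ permutes them transitively. Hence $\sum_a\nu(a)F(z^a)=0$. As $\mu\nu$ is odd, this sum is a non-zero multiple of
\[
\sum_{x\in(\Z/M\Z)^\times}\mu\nu(x)\cot\frac{\pi x}M=\frac{2M}\pi L(1,\mu\nu)\ne0,
\]
a contradiction.
\end{proof}

\subsection{Integrality}

\begin{theorem}\label{thm:integral}
In both cases (C) and (Q), we have $j\in\Z$.
\end{theorem}

Suppose that $v_q(j)<0$ for a prime $q$. By Lemma \ref{lem:inertia}, $q\notin S$. Frobenius at $q$ has eigenvalues in the ratio $q$ on $E[\ell]$, so $q\equiv\pm1\pmod\ell$ for all $\ell\in S$. In particular, $q$ is odd and $q\nmid|\sG|$. Fix an isomorphism $\CC\cong\overline\Q_q$. Each irreducible representation $\pi$ of $\sG$ has an irreducible reduction $\bar\pi$.

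Write $E(\overline\Q_q)=\overline\Q_q^\times/t^{M\Z}$ with $v_q(t)>0$. Let $H\le\sG$ be the image of $G$ in a basis $(\zeta,t)$ of $E[M]$, where $\zeta$ is a root of unity. Since $H\cap U=1$, the action of inertia shows that $v_q(t)\ge1$. We write $e_H$ and $e_\psi$ for the idempotents attached to the trivial character of $H$ and to a character $\psi$ of $U$.

The first Fourier coefficient of an $H$-invariant eigenform is essentially an exponential sum, which may vanish modulo a prime above $q$. The representation must therefore be chosen in terms of $q$.

\begin{lemma}\label{lem:types}
For each faithful character $\psi$ of $U$, there is a representation $\pi$ of rank zero with $e_\psi e_H\bar\pi\ne0$.
\end{lemma}

\begin{proof}
All character sums below are reduced to $\overline\F_q$. Conjugating by an upper triangular matrix only changes $\psi$. So we may assume that $\Cn(\ell)=\F_\ell[\theta]^\times$ with $\theta=\mat0\varepsilon10$, where $\varepsilon$ is a non-square. This group is normalized by $\sigma=\diag(-1,1)$.

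For a character $\chi$ of $\Cn(\ell)$ which is trivial on scalars, let $\phi_\chi\in I(\mu)$ be the function equal to $\chi$ on $\Cn(\ell)$. Then $\sigma\phi_\chi=\mu(-1)\phi_{\bar\chi}$, and
\begin{equation}\label{eq:whit}
\sum_x\phi_\chi(wu^x)\bar\psi(x)=\sum_{y\in\F_\ell^\times}\bar\mu(y)F_\chi(y),\qquad
F_\chi(y)=\sum_{x^2=y+\varepsilon}\chi(x+\theta)\bar\psi(x).
\end{equation}
The functional on the left factors through $e_\psi$ and through $\pi_\mu$.

Let $\chi$ have order $2$ or $3$. Each non-empty sum $F_\chi(y)$ is then $\pm1$ or $\pm(z+z^{-1})$, with $z$ of odd order. So the support of $F_\chi$ is $\mathcal S_\ell=\{x^2-\varepsilon:x\in\F_\ell\}$. The elements of $\mathcal S_\ell$ sum to $-\varepsilon/2$, and therefore $\mathcal S_\ell\ne-\mathcal S_\ell$.

\emph{Case (C).} There is a character $\chi=\prod\chi_\ell$ of $\Cn(N)$, with each $\chi_\ell$ cubic, such that $H\le\langle\ker\chi,c\sigma\rangle$ for some $c\in\Cn(N)$. For an odd character $\mu=\prod\mu_\ell$, the vector $\bigotimes\phi_{\chi_\ell}-\bar\chi(c)\bigotimes\phi_{\bar\chi_\ell}$ is fixed by $H$. By \eqref{eq:whit}, it is not killed by $e_\psi$ for some odd $\mu$, unless
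\[
\mathcal F=\prod F_{\chi_\ell}-\bar\chi(c)\prod F_{\bar\chi_\ell}
\]
is an even function on $(\Z/N\Z)^\times$.

Suppose that it is even. Choose $p\in S$ and $y_p\in\mathcal S_p$ with $-y_p\notin\mathcal S_p$. Then $\mathcal F(y)=0$ whenever $y\equiv y_p\pmod p$. For another prime $\ell\in S$, the ratio $F_{\chi_\ell}/F_{\bar\chi_\ell}$ is thus constant on $\mathcal S_\ell$, and it equals $1$ at $-\varepsilon$. But
\[
(F_{\chi_\ell}-F_{\bar\chi_\ell})(x^2-\varepsilon)=(\chi_\ell-\bar\chi_\ell)(x+\theta)\cdot(\bar\psi-\psi)(x)
\]
is not always zero. So a suitable odd $\mu$ exists.

Take $\pi=\bigotimes\pi_{\mu_p}$. We apply Lemma \ref{lem:rankzero} with $\ell$ the least prime for which $\mu_\ell\ne1$, and with $v'=\bigotimes_{p\ne\ell}v_{\mu_p}$. Some other $p\in S$ has $p\ge11$ or $\mu_p=1$. There are characters modulo $p$ of both parities other than $\mu_p^{\pm1}$, so condition (2) holds.

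\emph{Case (Q).} We take $\varepsilon=-1$ and choose $\pi$ one prime at a time. At each $p\in S$, we need a $\lambda_p$-eigenvector of $\Nn(p)$ which is not killed by $e_\psi$. If $M=8N$, we need the same at $2$ for the character $\chi_8$. The tensor product of these vectors is fixed by $H$.

Let $\ell\ge19$ be the largest prime of $S$, and let $\chi$ be the restriction of $\lambda_\ell$ to $\Cn(\ell)$. For even $\mu$, the vector $\phi_\chi$ is a $\lambda_\ell$-eigenvector. The function $F_\chi(y)+F_\chi(-y)$ is not identically zero, as $\mathcal S_\ell\ne-\mathcal S_\ell$. It vanishes at $y=1-a^2$ whenever $a^2+b^2=2$, $ab\ne0$ and $a^2\ne1$. Such $a,b$ exist, since the conic has $\ell+1>8$ points. So the function is not constant, and \eqref{eq:whit} is non-zero for some even $\mu\ne1$. We take $\pi_\mu$ at $\ell$.

For any other $p\in S$, let $\PGL_2(\F_p)$ act on the functions on $\F_p(\sqrt{-1})\setminus\F_p$ by $g\Phi(z)=\leg{\det g}{p}\Phi(g^{-1}z)$. The difference of the indicator functions of $\sqrt{-1}$ and $-\sqrt{-1}$ is a $\lambda_p$-eigenvector. Applying $e_\psi$ and averaging over $T$ gives a non-zero multiple of
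\[
\Phi(x+y\sqrt{-1})=\leg yp\bigl(\psi(x/y)+\psi(-x/y)\bigr).
\]
This function has no zeros, and $w\Phi=\leg{x^2+y^2}{p}\Phi$. So $\Phi+w\Phi$ and $\Phi-w\Phi$ are both non-zero.

For either sign, we therefore find an irreducible $\pi_p$ with the required eigenvector, such that $(1\pm w)e_Te_\psi\ne0$ on $\pi_p$. Taking adjoints, $\pi_p$ has a $T$-fixed vector $v_p$ with $wv_p=\pm v_p$ and $e_\psi v_p\ne0$. We choose the signs to have product $-1$.

If $M=8N$, we take $W(8)$ at $2$. After conjugating as above, its $\chi_8$-eigenvector is $x\mapsto\chi_8(x^2+x+1)$ on the affine line. Its Fourier coefficient at a primitive eighth root of unity $z$ is $4/(1+z)\ne0$. We let $v_2$ be $1+w$ applied to the difference of the indicator functions of the affine points $0$ and $4$.

The vector $v'=\bigotimes_{p\neq\ell}v_p$ satisfies condition (1) of Lemma \ref{lem:rankzero}. For $p\in S\setminus\{\ell\}$, the space $\pi_p^U$ involves at most one pair of inverse characters, and there are at least three characters of each parity modulo $p$. So condition (2) holds as well.
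\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
For a differential $\omega$ of full level $M$ and a primitive $M$-th root of unity $\zeta'$, let $\sum_{m\ge1}a_m(\omega,\zeta')z^m\,dz/z$ be its expansion on the Tate curve $\mathbb G_m/z^{M\Z}$ with basis $(\zeta',z)$. The functional $a_1(\cdot,\zeta')$ transforms by a faithful character of $U$, and this character determines $\zeta'$. Let $\psi$ be the character belonging to $\zeta$.

Take $\pi\subset\Pi$ as in Lemma \ref{lem:types}. Choose a $q$-integral, $H$-fixed form $\omega\in\pi$ such that $\omega'=e_\psi\omega$ has non-zero reduction. Then some $a_m(\omega',\zeta')$ is a unit, and $m$ is prime to $M$ because $\psi$ is faithful. Now $a_m(\omega',\zeta')=a_1(T_m\omega',\zeta'^m)$, and $T_m$ acts on $\Pi$ by an algebraic integer. So $a_1(\omega',\zeta'^m)$ is a unit. This forces $\zeta'^m=\zeta$, and $a_1(\omega,\zeta)=a_1(\omega',\zeta)$ is a unit.

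The form $\omega$ comes from the quotient of the Jacobian of $X_H$ attached to $\Pi$ and its conjugates. This quotient has finitely many rational points, by Kolyvagin--Logachev \cite{KL}. By the Manin--Drinfeld theorem, the difference of a cusp and the rational point defined by $E$ is therefore torsion in it. The $q$-adic integral of $\omega$ between the two points vanishes, that is,
\[
\sum_{m\ge1}a_m(\omega,\zeta)\,\frac{t^m}m=0.
\]
As $v_q(t)\ge1$ and $q$ is odd, the first term has smaller valuation than all the others. This is a contradiction.
\end{proof}

By Schoof--Tzanakis \cite{ST}, a non-CM curve with $j\in\Z$ has $G\not\le\Nn(11)$. So $11\notin S$, and $17\notin S$ by Theorem \ref{thm:images}. The primes available are thus $5,23,29,\dots$ in case (C), and $7,19,23,\dots$ in case (Q).

\subsection{An upper bound for \texorpdfstring{$j$}{j}}

Write $E(\CC)=\CC/(\Z+\Z\tau)$ with $\tau$ in the fundamental domain, and let $y=\im\tau$. We have $|j|\le e^{2\pi y}+2079$ by \cite[Lemma 1]{BMZ}. By Lemma \ref{lem:inertia}, $N^4\mid j$ in case (C), and $|j-1728|\ge(19\cdot23)^3$ in case (Q). So $y\ge2$ in both cases.

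Let $\fh(z)=-\log\bigl(|\eta(z)|^{24}(\im z)^6\bigr)$, an $\SL_2(\Z)$-invariant function. An elliptic curve with integral $j$-invariant has stable Faltings height $\overline\fh/12-\log2\pi$, where $\overline\fh$ is the mean of $\fh$ over its conjugates.

Put $g(x)=2\pi x-6\log x$ for $x\ge3/\pi$, and $g(x)=g(3/\pi)>6.27$ for smaller $x$. This function is convex and non-decreasing. The product formula for $\eta$ on the fundamental domain gives
\begin{equation}\label{eq:g}
\fh(z)\ge g(\im z)-0.11\ \text{ for all $z$},\qquad \fh(\tau)\le g(y)+0.11.
\end{equation}

\begin{lemma}\label{lem:upper}
We have $2\pi y\le12\,\dfrac{N}{\varphi(N)}\log(13N)$. In case (C) with $s=2$, we have $\log N>18$.
\end{lemma}

\begin{proof}
The relation defines a $G$-stable subset $\Omega\subset V_0(M)$, of density $\delta=1/3$ in case (C) and $\delta=1/2$ in case (Q), such that $f=\delta^{-1}\mathbf 1_\Omega-1$ lies in $W(M)$.

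We may assume that $C_0=\langle1/M\rangle$ lies in $\Omega$. In case (Q), we pass to the complement if necessary. In case (C), $\Omega$ is one of three classes, which complex conjugation permutes by a transposition. Complex conjugation fixes $C_0$, because $\pm1$ are the only shortest periods. So $C_0\in\Omega$.

For $C\in V_0(M)$, we have $j(E/C)=j(z_C)$ for some $z_C$ with $\im z_C=y\,|C\cap C_0|^2/M$. An isogeny of degree $M$ raises the Faltings height by at most $\frac12\log M$. Applying this to each orbit in $\Omega$ gives
\begin{equation}\label{eq:faltings}
\frac1{|\Omega|}\sum_{C\in\Omega}\fh(z_C)\le\fh(\tau)+6\log M .
\end{equation}

The mean of $\im z_C$ over $V_0(M)$ is $y$. Since $f\in W(M)$, its mean over $\Omega$ is $(1+a)y$, where $a=f(C_0)\varphi(M)/M$. By \eqref{eq:g}, \eqref{eq:faltings} and Jensen's inequality,
\[
2\pi ya\le6\log\bigl((1+a)M\bigr)+0.22 .
\]
In all cases $a\ge\varphi(N)/2N$ and $(1+a)M\le12N$. This gives the first claim.

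For the second, we have $N\ge115$ and $|\Omega|\le0.42N$. From $N^4\mid j$ we get $2\pi y\ge4\log N-0.01$, and so $y\ge3$. In \eqref{eq:faltings}, we bound the term of $C_0$ by \eqref{eq:g} and every other term from below by $6.16$. This gives
\[
g(Ny)-6.27\le0.42N\,(2\pi y+6\log N-12.6).
\]
The left side is at least $0.98N\cdot2\pi y$. Hence $0.56\,(4\log N-0.01)\le2.52\log N-5.29$, and $\log N>18$.
\end{proof}

\subsection{A lower bound for \texorpdfstring{$j$}{j}}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
We may assume that $N>2|\tau|$, as the bound is trivial otherwise. Write $E(\CC)=\CC/y^{-1/2}(\Z+\Z\tau)$, so that the lattice has covolume $1$.

\emph{The abelian surface.} There is a unique $\theta\in\Cn(N)$ which sends $1/(N\sqrt y)$ to $\tau/(N\sqrt y)$. It has no eigenvector modulo any prime dividing $N$. Let $A$ be the quotient of $E^2$ by the graph of $\theta$ on $E[N]$. Then
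\[
\varpi=\frac{1}{N\sqrt y}\,(1,\tau)
\]
is a period of $A$.

We work over a number field $K$ over which $A$ is defined and has good reduction everywhere. The element $\theta$ has at most $2^s$ Galois conjugates, and complex conjugation does not fix it. Call an embedding of $K$ \emph{special} if it or its complex conjugate fixes $\theta$. The proportion of special embeddings is at least $\gamma=2^{1-s}$.

Let $L$ be the pullback of $\mathcal O(m_1O)\boxtimes\mathcal O(m_2O)$ under the isogeny $A\to E^2$ induced by $[N]$. Then $d=h^0(A,L)=N^2m_1m_2$, and the Hermitian form of $L$ is $\|z\|^2=N^2(m_1|z_1|^2+m_2|z_2|^2)$. We let $m_1,m_2\to\infty$ with $m_1/m_2\to|\tau|^2$. Put $\rho=\|\varpi\|$ and $R=\|(1,1)\|$. Then
\begin{equation}\label{eq:rho}
\frac{\rho^2}{\sqrt d}\to\frac{2|\tau|}{Ny},\qquad \frac{R^2}{\sqrt d}\to\bigl(|\tau|+|\tau|^{-1}\bigr)N .
\end{equation}

\emph{The zero estimate.} We use an argument of Bauer and Szemberg \cite[Appendix]{Bauer}. Let $C\subset A$ be an irreducible curve with multiplicity $m\ge1$ at the origin. If $C$ is not elliptic, then adjunction gives $C^2\ge m(m-1)+2\ge7m^2/8$. As $L^2=2d$, the Hodge index theorem gives $L\cdot C\ge m\sqrt{7d}/2$.

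If $C$ is elliptic, then, as $E$ has no CM, it is the image of a map $P\mapsto(aP,bP)$ with coprime integers $a,b$. The image of this map in $E^2$ meets the graph of $\theta$ trivially. So $L\cdot C=N^2(a^2m_1+b^2m_2)$, and the same bound holds for large $d$ because $N>2|\tau|$.

A non-zero section of $L$ therefore vanishes at the origin to order at most
\[
k_0=4\sqrt{d/7}.
\]
Filter $H^0(A,L)$ by the order of vanishing at the origin, and let $r_k$ be the dimension of the $k$-th graded piece. Then $\sum_{k\le k_0}r_k=d$.

\emph{The analytic estimate.} Fix an embedding of $K$, and a section which vanishes to order at least $k$ and has supremum norm at most $1$ in the cubist metric. It is given by a theta function with $|\vartheta(w)|\le e^{\pi\|w\|^2/2}$. In orthonormal coordinates $(w_1,w_2)$, let $c_a$ be the coefficient of $w_1^aw_2^b$ in $\vartheta$, where $a+b=k$. Cauchy's inequality gives
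\begin{equation}\label{eq:generic}
|c_a|\le(\pi e/a)^{a/2}(\pi e/b)^{b/2}.
\end{equation}

At a special embedding, choose the coordinates so that $(\rho,0)$ is a period. We claim that \eqref{eq:generic} then remains true with the extra factor
\begin{equation}\label{eq:special}
\exp\bigl(1.01a-0.66a^2/\rho^2\bigr).
\end{equation}
Put $x=a/\rho^2$. We may assume that $x\ge1$, as the factor is otherwise at least $1$. The coefficient $\vartheta_b(w_1)$ of $w_2^b$ is bounded by $(\pi e/b)^{b/2}e^{\pi|w_1|^2/2}$, and it vanishes to order at least $a$ on $\rho\Z$. So
\[
\vartheta_b(w_1)\,e^{-\pi w_1^2/2}\,\sin(\pi w_1/\rho)^{-a}
\]
is entire and bounded on the strip $|\im w_1|\le a/2\rho$. The maximum principle on this strip gives \eqref{eq:generic} with the extra factor
\[
\Bigl((\pi x/e)^{1/2}\,e^{\pi x/4}/\sinh(\pi x/2)\Bigr)^a .
\]
The claim follows from $\log\sinh(\pi x/2)\ge\pi x/2-0.74$ and $\frac12\log x\le x/8+0.194$.

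On the torus $|z_1|=|z_2|=1$ we have $\|w\|=R$. So the coefficients of $w_1^aw_2^b$, as a polynomial in $z_1,z_2$, are at most $R^k(a^ab^b/k^k)^{1/2}$. The product of this with the bound \eqref{eq:generic} is $(\pi eR^2/k)^{k/2}$.

\emph{The slope inequality.} Extend $L$ to a rigidified line bundle on the abelian scheme over $\mathcal O_K$ which extends $A$. Let $\mathcal V$ be its module of sections, with the $L^2$-norms. By the formula of Moret-Bailly and Bost \cite{MB}, \cite[Section 4]{Bost}, the normalized Arakelov degree of $\mathcal V$ is $d\,(-\frac12h_F(A)+\frac14\log d+O(1))$. It is the sum of the degrees of the graded pieces. The supremum norm is at most $O(\sqrt d)$ times the $L^2$-norm.

Let $\omega_E$ be the module of N\'eron differentials of $E$, with $\|dz\|=1$. Its normalized degree is $h_0=\fh(\tau)/12-\log2\pi$. Pull sections back to $E^2$ and take the coefficients of their leading terms. This maps the $k$-th graded piece injectively to $(\omega_E^{\otimes k})^{k+1}$. A non-zero minor then maps its determinant to $\omega_E^{\otimes kr_k}$.

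We bound the norm of this minor by the Cauchy--Binet formula. Each term involves $r_k$ distinct indices $a\le k$, whose squares sum to at least $(r_k-1)^3/3$. The number of terms and the change of norm contribute $O(d\log d)$ in total. Using \eqref{eq:special} with total weight $\gamma$, we obtain
\[
\frac{0.22\gamma}{\rho^2}\sum_kr_k^3\le\sum_kr_k\,k\Bigl(h_0+\frac12\log\frac{\pi eR^2}k+1.01\gamma\Bigr)+O(d\log d).
\]

By H\"older's inequality, $\sum r_k^3\ge d^3/(k_0+1)^2$. The coefficient of $r_k$ on the right increases for $k\le k_0$, since $h_0>-1.33$ and $N\ge15$. We replace $k$ by $k_0$, divide by $dk_0$ and let $d\to\infty$. By \eqref{eq:rho}, this gives
\[
0.11\Bigl(\frac{\sqrt7}4\Bigr)^3\frac y{|\tau|}\,\gamma N\le h_0+\frac12\log\Bigl(\frac{\sqrt7\,\pi e}4\bigl(|\tau|+|\tau|^{-1}\bigr)N\Bigr)+1.01\gamma .
\]

As $y\ge2$, we have $|\tau|\le1.031y$ and $|\tau|+|\tau|^{-1}\le1.29y$. Also $\gamma\le1/2$, and $h_0\le(2\pi y-6\log y)/12-1.82$ by \eqref{eq:g}. So the left side is at least $\gamma N/33$, and the right side is at most $(2\pi y+6\log N)/12$. This is the required bound.
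\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
By Theorem \ref{thm:integral}, we may combine Theorem \ref{thm:surj} with the first part of Lemma \ref{lem:upper}. This gives
\[
\prod_{\ell\in S}\frac{\ell-1}2\le25\log N+43 .
\]
For $N=7\cdot19\cdot23$, the left side is $297$ and the right side is less than $244$. For $N=5\cdot23\cdot29$, the left side is $308$ and the right side is less than $246$. The inequality continues to fail when a prime is increased or a further prime is added. Hence $s\le2$, which excludes (Q) by Lemma \ref{lem:three}.

In case (C) we are left with $s=2$. The left side is then at least $0.19N$, so $N<1500$. This contradicts the second part of Lemma \ref{lem:upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHJM} J. S. Balakrishnan, L. A. Betts, D. R. Hast, A. Jha and J. S. M\"uller, \emph{Rational points on the non-split Cartan modular curve of level 27 and quadratic Chabauty over number fields}, arXiv:2501.07833.

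\bibitem{BDMTV19} J. S. Balakrishnan, N. Dogra, J. S. M\"uller, J. Tuitman and J. Vonk, \emph{Explicit Chabauty--Kim for the split Cartan modular curve of level 13}, Ann. of Math. 189 (2019).

\bibitem{BDMTV23} J. S. Balakrishnan, N. Dogra, J. S. M\"uller, J. Tuitman and J. Vonk, \emph{Quadratic Chabauty for modular curves: algorithms and examples}, Compos. Math. 159 (2023).

\bibitem{Bauer} T. Bauer, \emph{Seshadri constants and periods of polarized abelian varieties}, with an appendix by T. Bauer and T. Szemberg, Math. Ann. 312 (1998).

\bibitem{BMZ} Y. Bilu, D. Masser and U. Zannier, \emph{An effective ``theorem of Andr\'e'' for CM-points on a plane curve}, Math. Proc. Cambridge Philos. Soc. 154 (2013).

\bibitem{BPR} Y. Bilu, P. Parent and M. Rebolledo, \emph{Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier 63 (2013).

\bibitem{Bost} J.-B. Bost, \emph{P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres}, S\'eminaire Bourbaki, Exp. 795, Ast\'erisque 237 (1996).

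\bibitem{Bourdon} A. Bourdon, \emph{On the finiteness of isolated $j$-invariants for $X_1(N)$}, arXiv:2608.19354.

\bibitem{Casselman} W. Casselman, \emph{The restriction of a representation of $\GL_2(k)$ to $\GL_2(\mathfrak o)$}, Math. Ann. 206 (1973).

\bibitem{Cremona} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{DGJ} H. B. Daniels and E. Gonz\'alez-Jim\'enez, \emph{Serre's constant of elliptic curves over the rationals}, arXiv:1812.04133.

\bibitem{DR} H. B. Daniels and J. Rouse, \emph{Near coincidences and nilpotent division fields}, preprint, 2024.

\bibitem{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's Last Theorem}, J. Reine Angew. Math. 490 (1997).

\bibitem{Elkies} N. D. Elkies, \emph{Elliptic curves with 3-adic Galois representation surjective mod 3 but not mod 9}, arXiv:math/0612734.

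\bibitem{Furio} L. Furio, \emph{Effective bounds for adelic Galois representations attached to elliptic curves over the rationals}, arXiv:2412.10340.

\bibitem{FL} L. Furio and D. Lombardo, \emph{Serre's uniformity question and proper subgroups of $C_{ns}^+(p)$}, arXiv:2305.17780.

\bibitem{GR} \'E. Gaudron and G. R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. 89 (2014).

\bibitem{Greenberg} R. Greenberg, \emph{The image of Galois representations attached to elliptic curves with an isogeny}, Amer. J. Math. 134 (2012).

\bibitem{Kenku} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982).

\bibitem{KL} V. A. Kolyvagin and D. Yu. Logachev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. 1 (1990).

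\bibitem{LeFourn} S. Le Fourn, \emph{Surjectivity of Galois representations associated with quadratic $\Q$-curves}, Math. Ann. 365 (2016).

\bibitem{LFL} S. Le Fourn and P. Lemos, \emph{Residual Galois representations of elliptic curves with image contained in the normaliser of a non-split Cartan}, Algebra Number Theory 15 (2021).

\bibitem{Lemos1} P. Lemos, \emph{Serre's uniformity conjecture for elliptic curves with rational cyclic isogenies}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem{Lemos2} P. Lemos, \emph{Some cases of Serre's uniformity problem}, Math. Z. 292 (2019).

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The L-functions and modular forms database}, \url{https://beta.lmfdb.org}.

\bibitem{Manin} Yu. I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR 36 (1972).

\bibitem{MW} D. Masser and G. W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. 25 (1993).

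\bibitem{MR} J. Mayle and J. Rouse, \emph{Rational points on modular curves via maps to elliptic curves with rank zero}, arXiv:2601.17202.

\bibitem{Mazur77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Mazur78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).

\bibitem{Merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).

\bibitem{MB} L. Moret-Bailly, \emph{Sur l'\'equation fonctionnelle de la fonction th\^eta de Riemann}, Compos. Math. 75 (1990).

\bibitem{RSZB} J. Rouse, A. V. Sutherland and D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$}, Forum Math. Sigma 10 (2022).

\bibitem{RZB} J. Rouse and D. Zureick-Brown, \emph{Elliptic curves over $\Q$ and 2-adic images of Galois}, Res. Number Theory 1 (2015).

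\bibitem{ST} R. Schoof and N. Tzanakis, \emph{Integral points of a modular curve of level 11}, Acta Arith. 152 (2012).

\bibitem{Serre81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

\bibitem{SZ} A. V. Sutherland and D. Zywina, \emph{Modular curves of prime-power level with infinitely many rational points}, Algebra Number Theory 11 (2017).

\bibitem{Terao} K. Terao, \emph{Degrees of points with rational $j$-invariant on $X_0(n)$ and $X_1(n)$}, arXiv:2507.13199.

\bibitem{Tunnell} J. B. Tunnell, \emph{Local $\epsilon$-factors and characters of $\GL(2)$}, Amer. J. Math. 105 (1983).

\bibitem{Vukorepa} B. Vukorepa, \emph{Isogenies over quadratic fields of elliptic curves with rational $j$-invariant}, arXiv:2203.10672.

\bibitem{Zywina15} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.

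\bibitem{Zywina22} D. Zywina, \emph{Explicit open images for elliptic curves over $\Q$}, arXiv:2206.14959.

\end{thebibliography}
\end{document}
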